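# POLARISATION-RESOLVED TRANSIENT GRATINGS IN SUPERCOOLED MOLECULAR LIQUIDS: AN EXACT INVERSION FROM THREE WAVE VECTORS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The long-wavelength optical response of a supercooled molecular liquid involves ten memory functions. Transient Grating data have so far been analysed by fitting a few of them to assumed shapes. We show that the four parallel-polarisation signals, recorded at three wave vectors, give nine of these functions in closed form, with no assumed shape and no amplitude calibration. The inversion rests on translation-rotation coupling. Two wave vectors are not sufficient, nor are two polarisation configurations at any number of wave vectors. The tenth function, the shear modulus, is confined to an explicit interval, all of which is compatible with the data.

# 1 Introduction

Two laser pulses that cross in a molecular liquid leave behind a periodic pattern of temperature, density and molecular orientation. In a Transient Grating (TG) experiment, a third beam follows the decay of this pattern. Near the glass transition, the coefficients that govern the decay depend on frequency, and so do those that couple the liquid to light. A single trace therefore mixes many unknown functions.

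Taschin et al. [1] showed that the probe polarisation separates a density signal from an orientational one, produced by translation-rotation coupling. They obtained qualitative agreement using Cole-Davidson functions, and proposed to measure the longitudinal and coupling relaxation times by a joint fit. Glorieux et al. [2] used polarisation to select the different contributions in salol. The theory was developed by Pick et al. [3] and derived microscopically by Franosch and Pick [4]. The general framework, with ten memory functions and no assumed scattering mechanism, is due to Franosch, Fuchs and Latz [5]. Azzimani et al. [6] carried out the fits for *m*-toluidine. More recently, Gandolfi et al. [7] fitted the specific heat and the thermal expansion. They found that very different parameters can give nearly the same signal, and that a second wave vector reduces this degeneracy. To our knowledge, it has not been established which functions the signals determine, or how many measurements are needed.

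This letter answers both questions for the full ten-function theory. It gives an explicit inversion from three wave vectors, proves that this number cannot be lowered, and describes exactly what remains undetermined. The work is theoretical, and no data are analysed.

# 2 The Transient Grating signals and their general form

Let axis 1 lie along the grating wave vector $\vec q$, and axis 2 be normal to the scattering plane. As in [1], the beams cross at a small angle, so the polarisations $h$ and $v$ lie along axes 1 and 2. We write $S_{mn}$ for the heterodyne signal with probe polarisation $m$ and pump polarisation $n$; this is $S_{mmnn}$ in [1]. All quantities are Laplace transforms with variable $s$, and $x=q^2$.

We assume linear response, and memory functions independent of $q$. The pump and the probe have the same optical couplings, up to a common constant factor. The absorbed light supplies a heat impulse $H>0$ that does not depend on polarisation.

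Let $u_{ij}$ be the strain, $e$ its trace and $\theta$ the temperature change. The pump is described by a symmetric tensor $f_{ij}$, of trace $f$, equal to the projector on its polarisation. A tilde denotes a traceless part. Isotropy and Onsager symmetry give the stress, the entropy density and the dielectric tensor as

$$\begin{aligned}\sigma_{ij}&=(Be-\beta\theta-af)\,\delta_{ij}+2G\tilde u_{ij}-r\tilde f_{ij},\\ \delta\Sigma&=\beta e+c\,\theta/T+\xi f,\\ \delta\varepsilon_{ij}&=(ae+\xi\theta+\chi_0f)\,\delta_{ij}+r\tilde u_{ij}+\chi_2\tilde f_{ij}.\end{aligned}\tag{1}$$

There are ten functions of $s$, as in [5]. Five are thermo-mechanical: the shear modulus $G$, the longitudinal modulus $M=B+4G/3$, the thermal pressure coefficient $\beta$, the specific heat per volume $c$, and the thermal conductivity $\lambda$. Five are optical: the elasto-optic and thermo-optic couplings $a$ and $\xi$, the Kerr responses $\chi_0$ and $\chi_2$, and the translation-rotation coupling $r$. The model of [1] corresponds to $\xi=\chi_0=0$ and constant $a,\beta,c,\lambda$.

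We call a liquid *admissible* when it is passive, in the following sense. Each of the matrices

$$Z_0=\begin{pmatrix}B&-\beta&-a\\-\beta&-c/T&-\xi\\-a&-\xi&-\chi_0\end{pmatrix},\qquad Z_2=\begin{pmatrix}2G&-r\\-r&-\chi_2\end{pmatrix}$$

has the Kramers-Kronig form

$$Z(s)=Z(0)+\frac2\pi\int_0^\infty\frac{s^2}{s^2+\omega^2}\,Z''(\omega)\,\frac{d\omega}{\omega},\tag{2}$$

where $Z''(\omega)=\mathrm{Im}\,Z(i\omega)$ is positive semidefinite and $Z''/\omega$ is integrable. In addition, $G(0)=r(0)=0$, $B(0)>0$ and $c(\infty)>0$. The conductivity is analytic with positive real part for $\mathrm{Re}\,s>0$, is real for real $s$, and has a finite limit $\lambda(0)>0$. Thus $M$, $c$ and $\lambda$ are positive for $s>0$. By analyticity, it is enough to work on this half-line.

Let $\rho$ be the mass density, and put $a_h=a+2r/3$ and $a_v=a-r/3$. The momentum and heat balances are $\rho s^2e=-x\sigma_{11}$ and $sT\delta\Sigma+\lambda x\theta=H$, that is

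$$(M+\rho s^2/x)\,e-\beta\theta=a_n,\qquad sT\beta e+(sc+\lambda x)\,\theta=H-sT\xi .$$

The determinant of this system is $\lambda MP(x)/x$, with

$$P(x)=x^2+p_1x+p_0,\qquad p_1=\frac{sC}{\lambda}+\frac{\rho s^2}{M},\qquad p_0=\frac{\rho s^3c}{\lambda M}.\tag{3}$$

Here $C=c+T\beta^2/M$ is the longitudinal specific heat [8]. Define

$$U=\frac{x\,(x+sc/\lambda)}{MP},\qquad V=\frac{x\beta}{\lambda MP},\qquad W=\frac{x+\rho s^2/M}{\lambda P}.$$

Then $e=a_nU+(H-sT\xi)V$ and $\theta=(H-sT\xi)W-sTa_nV$. The signal $S_{mn}=\delta\varepsilon_{mm}$ is

$$S_{mn}=a_ma_nU+\big[Ha_m-sT\xi(a_m+a_n)\big]V+\xi(H-sT\xi)W+\chi_0+\chi_2\big(\delta_{mn}-\tfrac13\big).\tag{4}$$

Eq. 4 restates, in the variables of Eq. 1, the kind of forward theory given in [3-5]. What follows concerns its inversion.

The unit of the signal is arbitrary. Multiplying $a,\xi,r,H$ by a constant $\mu>0$, and $\chi_0,\chi_2$ by $\mu^2$, multiplies every signal by $\mu^2$. We call this a change of optical unit.

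# 3 Theoretical results

**Result 1: three wave vectors are sufficient.** *Consider an admissible liquid with $r\not\equiv0$ and $\beta(0)\ne0$. Suppose that $\rho$, $T$, $\lambda(0)$ and the sign of $\beta(0)$ are known. Let the four $S_{mn}$ be recorded at three distinct wave vectors, with an unknown positive gain at each wave vector and an unknown $H$. Then $M,\beta,c,\lambda$ are determined, and $a,\xi,r,\chi_0,\chi_2$ are determined up to the optical unit. They are given by Eqs. 6-9 and 4.*

Every term of Eq. 4 is symmetric under the exchange of $m$ and $n$, except $Ha_mV$. Using $a_h-a_v=r$, we obtain

$$A\equiv S_{hv}-S_{vh}=HrV=\frac{g\,x}{P(x)},\qquad g=\frac{Hr\beta}{\lambda M},\tag{5a}$$

$$S_+\equiv S_{hh}+S_{vv}-S_{hv}-S_{vh}=r^2U+2\chi_2,\tag{5b}$$

$$S_-\equiv S_{hh}-S_{vv}-A=r\,(2a+r/3)\,U-2sT\xi rV.\tag{5c}$$

The combination $A$ is exactly the heat-driven orientational signal. It contains no electrostrictive, Kerr or thermo-optic term, however large these are.

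The function $g$ is analytic and not identically zero, so its zeros are isolated. We work away from them and extend the results by continuity.

We first remove the gains. As $s\to0$, both $p_1$ and $p_0$ vanish, so $xA/g\to1$. The measured ratio $x_iA_i/(x_1A_1)$, where $A_i=A(x_i)$, therefore tends to the ratio of the gains at $x_i$ and $x_1$. The remaining common gain is a choice of optical unit.

By Eq. 5a, $x/A=P(x)/g$ is a quadratic polynomial in $x$, and three values fix it. With $\Pi_i=\prod_{l\ne i}(x_i-x_l)$ and $X_i=\sum_{l\ne i}x_l$, Lagrange interpolation gives

$$\frac1g=\sum_i\frac{x_i}{A_i\Pi_i},\qquad p_1=-g\sum_i\frac{x_iX_i}{A_i\Pi_i},\qquad p_0=g\,x_1x_2x_3\sum_i\frac1{A_i\Pi_i}.\tag{6}$$

Once $P$ is known, the same interpolation gives the coefficients of $PS_+=d_2x^2+d_1x+d_0$. According to Eq. 5b, they are

$$d_0=2\chi_2p_0,\qquad d_1=2\chi_2p_1+\frac{r^2p_0}{\rho s^2},\qquad d_2=2\chi_2+\frac{r^2}{M}.$$

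Solving these in turn, and using Eq. 3,

$$\chi_2=\frac{d_0}{2p_0},\qquad r^2=\frac{\rho s^2(d_1-2\chi_2p_1)}{p_0},\qquad M=\frac{r^2}{d_2-2\chi_2},\qquad\frac c\lambda=\frac{Mp_0}{\rho s^3}.\tag{7}$$

Eq. 3 also gives $p_1-sc/\lambda-\rho s^2/M=sT\beta^2/(\lambda M)$. Comparison with the definition of $g$ yields

$$\frac{\lambda}{H^2}=\frac{r^2}{sTMg^2}\Big(p_1-\frac{sc}{\lambda}-\frac{\rho s^2}{M}\Big),\qquad\beta=\frac{\lambda Mg}{Hr}.\tag{8}$$

The r.h.s. of the first relation is known from Eqs. 6 and 7. Its limit at $s=0$, together with $\lambda(0)$, fixes $H$, and hence $\lambda(s)$ and $c(s)$. The analytic function $r$ is fixed by $r^2$ up to one overall sign. The second relation and the sign of $\beta(0)$ select that sign.

Finally, Eq. 5c shows that $PS_-/x=b_1x+b_0$, with $b_1=r(2a+r/3)/M$ and $b_0=b_1sc/\lambda-2sT\xi g/H$. Therefore

$$a=\frac{Mb_1}{2r}-\frac r6,\qquad\xi=\frac{H}{2sTg}\Big(\frac{b_1sc}{\lambda}-b_0\Big).\tag{9}$$

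The only unknown left in Eq. 4 is $\chi_0$, which any one signal now gives. This proves Result 1.

**Result 2: two wave vectors, or two configurations, are not sufficient.** *Fix $H$, and choose either (a) all four configurations at two given wave vectors, or (b) two given configurations at all wave vectors. There are infinitely many admissible liquids, satisfying the hypotheses of Result 1, for which the chosen signals are exactly the same. These liquids have the same static and infinite-frequency constants, and are not related by a change of optical unit. In case (a), any two of them differ in at least one of $M,\beta,c,\lambda$.*

Let $y$ be the vector of the nine functions of Result 1. In case (a), the data are eight rational functions $\Phi(s,y)$. In case (b), each $PS_{mn}$ is a polynomial in $x$ of degree at most two. The data are then fixed by $p_1$, $p_0$ and six coefficients, which are again eight rational functions $\Phi(s,y)$. Their denominators do not vanish for an admissible liquid at $s>0$.

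Counting equations is not a proof, because the solutions must be causal and passive. We construct such solutions.

In any chosen time unit, define $\zeta(s)$ by $\zeta+1/\zeta=s+3$ with $|\zeta|<1$. Then $\zeta(\infty)=0$, and we put $\zeta_0=\zeta(0)$. The expansion $\sin\varphi/(s+3-2\cos\varphi)=\sum_{n\ge1}\zeta^n\sin n\varphi$ gives

$$\zeta^n=\frac1\pi\int_1^5\frac{\sin n\varphi}{s+u}\,du,\qquad u=3-2\cos\varphi,\quad n\ge1.\tag{10}$$

Real power series $\psi=\sum\psi_n\zeta^n$ with finite norm $\|\psi\|=\sum(n+1)|\psi_n|$ form a Banach algebra. Let $\mathcal I$ be its closed ideal of series that vanish at $\zeta=0$ and at $\zeta=\zeta_0$. By Eq. 10 and $|\sin n\varphi|\le n\sin\varphi$, each $\psi\in\mathcal I$ is a superposition of Debye terms $1/(s+u)$, with a weight of modulus at most $\|\psi\|\sin\varphi/\pi$.

Start from a liquid with constant $\lambda$ and

$$Z_j(s)=Z_j(0)+(\zeta_0-\zeta)K_j,\qquad j=0,2.$$

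Take admissible static values with $a(0)\beta(0)\ne0$. Take the constant matrices $K_j$ positive definite, small enough that $c(\infty)>0$, and with $K_2$ not diagonal. Then $Z_j-Z_j(0)$ is a superposition of terms $s/(s+u)$ with weight $K_j\sin\varphi/(\pi u)$, and $r(\infty)\neq0$.

Now add small elements of $\mathcal I$ to the nine functions, keeping $G$ fixed. The weights stay positive definite, $\mathrm{Re}\,\lambda$ stays positive, and the values at $s=0$ and $s=\infty$ do not change. All these liquids are admissible. Since $a(0)\neq0$ is fixed, no two of them are related by a change of optical unit.

Let $k\le8$ be the largest rank of $\partial\Phi/\partial y$. Choose a $k\times k$ minor, and a point $s_0>0$ at which it does not vanish identically in $y$. Adding small multiples of $\zeta(\zeta-\zeta_0)$ moves $y(s_0)$ over an open set. We may therefore take a reference liquid $y$, polynomial in $\zeta$, for which this minor is nonzero at $s_0$.

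Consider the $k$ equations $\Phi_i(s,y+\delta)=\Phi_i(s,y)$ that belong to the minor. Split $\delta$ into the $k$ corresponding components $\delta_1$ and the other $9-k\ge1$ components $\delta_2$. After clearing denominators and powers of $1/\zeta$, the equations read

$$L\delta_1+L'\delta_2+(\text{terms of degree}\ge2\text{ in }\delta)=0 .$$

All coefficients are polynomials in $\zeta$, and $\Delta=\det L\not\equiv0$. To avoid dividing by $\Delta$, we use the substitution of Tougeron's implicit function theorem [9]:

$$\delta_1=\Delta\,\mathrm{adj}(L)\,z,\qquad\delta_2=\Delta^2\eta .$$

Every term now contains the factor $\Delta^2$, so it is enough to solve

$$z=-L'\eta-R(z,\eta).\tag{11}$$

Here $R$ is a polynomial with terms of degree at least two in $(z,\eta)$, and with coefficients polynomial in $\zeta$. For each small $\eta\in\mathcal I^{9-k}$, the r.h.s. is a contraction of a small ball of $\mathcal I^k$. Eq. 11 thus has a solution with $\|z\|=O(\|\eta\|)$, and $y+\delta$ is admissible. Different $\eta$ give different liquids, because $\Delta\not\equiv0$.

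Near $(s_0,y(s_0))$ the rank is constant. By the constant-rank theorem, the other $8-k$ components of $\Phi$ are there functions of $s$ and of the first $k$. They are therefore unchanged for $s$ near $s_0$, and by analyticity for all $s>0$.

In case (a), suppose that two of these liquids share $M,\beta,c,\lambda$. Eqs. 5a and 5b then give the same $r$ and $\chi_2$. Eq. 5c at two wave vectors gives the same $a$ and $\xi$, and Eq. 4 the same $\chi_0$. The two liquids thus coincide, which completes the proof.

The hypothesis $r\not\equiv0$ cannot be removed from Result 1. If $r\equiv0$ and $\chi_2$ is held fixed, all signals at all wave vectors depend on only five coefficients, while seven functions are unknown. The same construction then applies, with $K_2$ diagonal.

**Result 3: what remains of the shear modulus.** *Let the nine functions be those of an admissible liquid, and put*

$$w=\begin{pmatrix}\beta''\\a''\end{pmatrix},\qquad Y=-\begin{pmatrix}c''/T&\xi''\\\xi''&\chi_0''\end{pmatrix}.$$

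*The shear moduli compatible with all parallel-polarisation signals are exactly those of the form of Eq. 2, with $G(0)=0$, that satisfy for almost every $\omega>0$*

$$\frac{(r'')^2}{-2\chi_2''}\ \le\ G''\ \le\ \frac34\big(M''-w^{\mathsf T}Y^{+}w\big).\tag{12}$$

*Here $Y^+$ is the pseudo-inverse of $Y$, and $0/0$ is read as $0$.*

A symmetric matrix with corner element $t$, column $w$ and remaining block $Y$ is positive semidefinite if and only if $Y\ge0$, $w$ lies in the range of $Y$, and $t\ge w^{\mathsf T}Y^+w$. For $Z_0''$ and $Z_2''$, the first two conditions do not involve $G$, and hold by hypothesis. The third gives the lower bound for $Z_2''$. For $Z_0''$ it gives the upper bound, since $B''=M''-4G''/3$.

Conversely, let $G''$ be any measurable function satisfying Eq. 12. Then $G''/\omega$ is integrable, because $0\le G''\le3M''/4$. Eq. 2 defines $G$, and the liquid with $B=M-4G/3$ is admissible. Its signals are unchanged, because Eq. 4 depends on $B$ and $G$ only through $M$. This proves Result 3.

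The inequalities are Onsager conditions of the type derived in [10]. What Result 3 adds is that both bounds are fixed by the TG signals, independently of the optical unit, and that the signals impose no other restriction.

One further trace closes the interval. With crossed polarisations, $f_{12}=f_{21}=1/2$ and no thermal grating is formed. The transverse momentum balance, $2\rho s^2u_{12}=-x(2Gu_{12}-r/2)$, gives the response counterpart of the depolarised spectrum of [5]:

$$\delta\varepsilon_{12}=\frac{\chi_2}{2}+\frac{r^2x}{4(\rho s^2+Gx)} .$$

Recorded with the same gain at one of the three wave vectors, this signal yields $G$. Thirteen traces thus determine all ten functions.

# 4 Interpretation and Analysis

Let us first return to the two relaxation times sought in [1]. The longitudinal viscosity follows from $[M(s)-M(0)]/s$. The coupling memory function of that model is proportional to $r/(s\chi_2)$. Both are obtained here as complete functions, without a Cole-Davidson form and without neglecting the frequency dependence of the orientational propagator.

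In *m*-toluidine, heating dominated the signal and no dependence on the pump polarisation was detected [1]. In the limit where only the terms proportional to $H$ are visible, $S_{mn}=H(a_mV+\xi W)$. Then $A$ is simply the difference between the two probe polarisations. Eq. 6 still gives $p_1$ and $p_0$, with no assumption on the optical couplings.

To go further in this limit, one may take $\xi=0$ and constant $a$ and $\lambda$, as in [1], while leaving $M,\beta,c,r$ arbitrary. The isotropic signal is then $I=(2S_{vn}+S_{hn})/3=HaV$, and $r/a=A/I$. The leading coefficient of the quadratic $x/I$ gives $\alpha=\beta/M$ up to a constant, which the static value $\alpha(0)$ fixes. By Eq. 3, $sC/\lambda$ and $\rho s^2/M$ are the two roots $\nu$ of

$$\nu^2-p_1\nu+p_0+\rho s^3T\alpha^2/\lambda=0 .\tag{13}$$

For small $s$ the first is the larger root, and analytic continuation fixes the choice elsewhere. Under these assumptions, the two signals used in [1] give $M,\beta,c$ and $r/a$ from three wave vectors.

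The hypotheses of Section 2 can also be tested. With a fourth wave vector, the third divided difference of the quadratic $x/A$ must vanish. Multiplying it by $A_1A_2A_3A_4$ and returning to the time domain gives

$$\sum_{i=1}^4\frac{x_i}{\prod_{l\neq i}(x_i-x_l)}\ \Big(\mathop{\ast}_{l\ne i}A_l\Big)(t)=0 ,\tag{14}$$

where $\ast$ denotes time convolution. This identity contains no material parameter and uses the traces only up to time $t$. It remains true when all traces are convoluted with the same instrumental response.

We now consider the effect of noise. Let the $x_i/A_i$ have relative errors $\epsilon_i$, with $|\epsilon_i|\le\epsilon$. To first order, Eq. 6 gives

$$\delta p_1=-\sum_i\epsilon_i\,P(x_i)\,(X_i+p_1)/\Pi_i .$$

For the wave vectors $q,2q,4q$, put $\kappa=p_1/q^2$. Since $p_0/p_1\le\rho s^2/M$, we find

$$\frac{|\delta p_1|}{p_1}\le\epsilon\left[\frac{136}{9\kappa}+\frac{14}{3}+\frac{2\kappa}{9}+\frac{17+\kappa}{18}\,\frac{\rho s^2}{Mq^2}\right].\tag{15}$$

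Well below the acoustic frequency, the last term is negligible and $\kappa$ is $s$ times the heat diffusion time. The error is then amplified at most 20 times for $1\le\kappa\le68$. In this range $p_1/s$ equals $C/\lambda$ up to the relative correction $\rho\lambda s/(MC)$, and $\rho\lambda/(MC)$ is typically $10^{-13}$ s. The orientational signal alone thus measures the frequency-dependent thermal diffusivity in a well-conditioned way.

The later steps are more demanding. Eq. 7 needs the weak signal $S_+$. It also divides by $p_0$, which is poorly determined far below the acoustic frequency. This limitation belongs to the experiment itself. For any function $\phi(s)$, Eq. 4 is invariant under

$$M\to\phi^2M,\qquad(\beta,a,r)\to\phi\,(\beta,a,r),\qquad\rho\to\phi^2\rho .$$

Only inertia, of relative weight $\rho s^2/(Mq^2)$, therefore separates $M$ from the couplings. A longitudinal relaxation time obtained where inertia is negligible must rest on an additional assumption, such as a constant $a$ or a prescribed $\beta(s)$.

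**Conclusion**

In the general long-wavelength theory of a molecular liquid, the parallel-polarisation TG experiment can be inverted exactly. Exchanging the pump and probe polarisations isolates a signal that exists only through translation-rotation coupling, and whose wave-vector dependence gives the characteristic polynomial of the coupled thermal and acoustic modes. Nine memory functions follow from three wave vectors, and this number is minimal. The shear modulus is then known to within exactly the interval of Eq. 12, which one crossed-polarisation trace closes. Eqs. 6 and 14 require only the orientational signal, and are the natural first steps for an application to measured data.
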